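\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title[Sharp asymptotics of the polymer hierarchy]{Sharp asymptotics of the PDE hierarchy for directed polymers in the whole weak disorder regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

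\begin{abstract}
For a Brownian directed polymer in a Gaussian environment in $d\ge3$, we determine the rate at which the solution $\{Q_n\}_{n\geq1}$ of the Gu--Henderson hierarchy approaches the tensor powers of the heat kernel. Under weak disorder alone, the total variation error, the Wasserstein error and the relative error in the mean square displacement are all comparable to one time average of the replica overlap. For every $\beta<\beta_c$ we find this average up to constants, in terms of the critical moment exponent of the partition function. In the $L^2$ regime it is $T^{-1/2}$, $T^{-1}\log T$ and $T^{-1}$ in dimensions $3$, $4$ and $d\ge5$. The earlier estimates were upper bounds for small $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer is a random path reweighted by a spacetime random potential. In dimensions $d\geq3$ the model has a phase transition at an inverse temperature $\beta_c$, below which the path is diffusive. On the lattice, diffusivity was proved at high temperature in \cite{IS,Bo,AZ,SZ} and in the whole weak disorder regime in \cite{CY}. For the Brownian model, see \cite{MSZ,BM}.

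Gu and Henderson \cite{GH} showed that the annealed $n$-point densities of the endpoint solve a hierarchy of PDEs. For small $\beta$, they deduced from its first equation an upper bound on the error in the annealed central limit theorem. They left open whether such estimates hold for all $\beta<\beta_c$.

In this paper we answer that question, and we find the true order of the error at every level of the hierarchy. The upper bound combines the hierarchy with an estimate on where two replicas meet. The lower bound comes from shear invariance and the uncertainty principle.

\subsection{Main result}

Let $d\ge3$, let $\eta$ be a spacetime white noise, and fix $0\le\phi\in C_c^\infty(\R^d)$ with $\int\phi=1$. Set
\[
\eta_\phi(t,x)=\int\phi(x-y)\eta(t,y)dy,\qquad R(x)=\int\phi(x+y)\phi(y)dy.
\]
With $w$ a Brownian motion started at the origin and $\beta>0$, define
\[
u(t,x)=\E\Big[\delta(w_t-x)e^{\beta\int_0^t\eta_\phi(s,w_s)ds-\frac12\beta^2R(0)t}\Big],\qquad Z(t)=\int u(t,x)dx .
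\]
The quenched endpoint density is $q=u/Z$, and the $n$-point density is
\[
Q_n(t,x_1,\dots,x_n)=\bE[q(t,x_1)\cdots q(t,x_n)].
\]
We say that \emph{weak disorder} holds if the martingale $Z$ is uniformly integrable. The supremum $\beta_c$ of such $\beta$ is positive and finite \cite{MSZ}.

The replica overlap, its mean, and the time average that governs our results are
\[
I(t)=\la R\star q(t),q(t)\ra,\qquad \bar I(t)=\bE I(t),\qquad \cE(T)=\frac1T\int_0^Tt\,\bar I(t)dt .
\]
Let $G_t$ be the heat kernel, $\hat Q_n(T,\x)=T^{nd/2}Q_n(T,\sqrt T\x)$, and $d_{\rm W}$ the $1$-Wasserstein distance.

\begin{theorem}\label{t.main}
Assume weak disorder, and fix $n\ge1$ and $k\geq0$. For $T\ge1$, each of the quantities
\[
\int_{\R^{nd}}(1+|\x|)^k\big|\hat Q_n(T,\x)-G_1^{\otimes n}(\x)\big|d\x,\qquad
d_{\rm W}\big(\hat Q_n(T),G_1^{\otimes n}\big),
\]
\[
\frac1T\int_{\R^d}|x|^2Q_1(T,x)dx-d
\]
lies between $c\,\cE(T)$ and $C\cE(T)$, where $c,C>0$ depend only on $d,\phi,\beta,n,k$. Moreover, $\cE(T)\to0$ and $\int_1^\infty\cE(T)\frac{dT}T<\infty$.
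\end{theorem}

To give the size of $\cE$, we introduce
\[
p^*=\sup\Big\{p\ge1:\sup_t\bE Z(t)^p<\infty\Big\},\qquad \kappa=\frac d2\big(\min\{p^*,2\}-1\big).
\]
We put $\iota=1$ if $p^*=2$, and $\iota=0$ otherwise.

\begin{theorem}\label{t.rate}
(i) Let $\beta<\beta_c$. Then $\kappa\ge\min\{(\beta_c/\beta)^2,d/2\}>1$, and for $T\ge2$,
\begin{equation}\label{e.rate}
\cE(T)\asymp
\begin{cases}
T^{1-\kappa}(\log T)^\iota,&\kappa<2,\\
T^{-1}(\log T)^{1+\iota},&\kappa=2,\\
T^{-1},&\kappa>2.
\end{cases}
\end{equation}
(ii) If weak disorder holds at $\beta=\beta_c$, then $\kappa=1$ and $\cE(T)=T^{-o(1)}$ there.
\end{theorem}

Thus the convergence is polynomial exactly when $\beta<\beta_c$.

\subsection{Applications}

The first application concerns the $L^2$ regime, which contains the range of $\beta$ treated in \cite{GH}.

\begin{corollary}\label{c.L2}
If $\sup_t\bE Z(t)^2<\infty$, then for $T\geq2$ the three errors in Theorem~\ref{t.main} are of exact order
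\[
T^{-1/2}\quad(d=3),\qquad T^{-1}\log T\quad(d=4),\qquad T^{-1}\quad(d\ge5).
\]
\end{corollary}

The second equation of the hierarchy gives a sharp quenched estimate.

\begin{corollary}\label{c.quenched}
Assume weak disorder. If $|h(x)|\le(1+|x|)^k$ and $T\ge1$, then
\[
\bE\Big|\int h(x/\sqrt T)q(T,x)dx-\la h,G_1\ra\Big|^2\le C\cE(T).
\]
For $h(x)=x$, the left side is also at least $c\,\cE(T)$.
\end{corollary}

\subsection{Discussions}

We compare these results with earlier work and say what remains open.

\begin{remark}
For small $\beta$ and $n=1$, \cite[Theorem 1.3]{GH} bounds the Wasserstein error by $T^{-1/2}\log T$ when $d=3$ and by $T^{-1/2}$ when $d\geq4$. Corollary~\ref{c.L2} improves this in every dimension. The rate $T^{-1/2}$ was suggested in \cite{GH} to be sharp for $d\ge5$, in view of \cite{BMP}. By our corollaries, it is the size of the quenched correction, while the annealed error has order $T^{-1}$. The bound on the mean square displacement in \cite[Theorem 1.4]{GH}, which improved on \cite{IS,AZ,SZ}, turns out to be sharp.
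\end{remark}

\begin{remark}
Beyond the $L^2$ regime, the closest results concern lattice polymers. Junk \cite{J2} found the exponent of the typical fluctuations of spatially averaged partition functions, which is $(\kappa-1)/\min\{p^*,2\}$ in our notation. Junk and Lacoin \cite{JL2} proved that the limiting partition function has a tail of order $L^{-p^*}$. A local limit theorem and bounds on the overlap were obtained in \cite{J3}, and the local limit theorem was extended to all $\beta\le\beta_c$, without a rate, in \cite{JL3}. We know of no earlier two-sided estimate of the annealed error in the whole regime, for either model.
\end{remark}

\begin{remark}
Several of our tools are adapted from these papers. Lemmas~\ref{l.mom}(i) and \ref{l.tail} are continuum versions of results in \cite{J1,J2,JL2}, and so is the inequality $p^*\ge1+2/d$. Averaging out the noise in a time slab, as in Lemma~\ref{l.slab}, is an idea of \cite{J3,JL3}. Hypercontractivity was used to study $p^*$ in \cite{J3}. The identity \eqref{e.msd} is known; it is combined with the Clark--Ocone formula in \cite{GK} to study polymers on a cylinder. We prove all the continuum statements that we need.
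\end{remark}

\begin{remark}
Our description of the critical point is incomplete. On the lattice, weak disorder holds at $\beta_c$ \cite{JL1}, and $\beta_c$ is strictly larger than the $L^2$ threshold \cite{BS,BT}. We prove neither fact for the Brownian model, and we use neither. We also do not find the subpolynomial order of $\cE$ in Theorem~\ref{t.rate}(ii).
\end{remark}

\subsubsection*{Organization of the paper}
Section~\ref{s.she} collects facts about the stochastic heat equation. Theorem~\ref{t.main} and Corollary~\ref{c.quenched} are proved in Section~\ref{s.main}. Theorem~\ref{t.rate} and Corollary~\ref{c.L2} are proved in Section~\ref{s.rate}. Appendix~\ref{s.app} contains the proofs of three lemmas on moments.

\subsection{Notation and conventions}

(i) $\bE$ and $\bP$ refer to the noise, $\cF_t$ is its filtration, and $\|\cdot\|_p$ is the norm of $L^p(\bP)$.

(ii) $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(dx)$, and $\star$ is spatial convolution. With $\check\phi(x)=\phi(-x)$, we have $I(t)=\|\check\phi\star q(t)\|^2\le R(0)$.

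(iii) Positive constants $c,C$ may change from line to line and never depend on time. We write $a\asymp b$ if $cb\le a\le Cb$.

(iv) We set $\kappa_p=d(p-1)/2$, so that $\int G_t^p=Ct^{-\kappa_p}$.

\section{Directed polymer and stochastic heat equation}\label{s.she}

Let $U(s,x;t,y)$ be the Green's function of the It\^o equation $\partial_tu=\frac12\Delta u+\beta u\eta_\phi$, so that $u(t,y)=U(0,0;t,y)$. Put $Z^{s,x}(t)=\int U(s,x;t,y)dy$. For a probability measure $\nu$, we write $u^\nu,Z^\nu,q^\nu,I^\nu$ for the objects with initial condition $\nu$.

We use the following standard consequences of the Feynman--Kac formula. The law of $U$ is invariant under translations and under the reflection $x\mapsto-x$. The field $U(0,x;t,y)$ has the law of $U(0,y;t,x)$, jointly in $x,y$ (time reversal). After a stopping time $\tau$, the process $u^\nu/Z^\nu(\tau)$ is the solution started from $q^\nu(\tau)$ and driven by fresh noise. By Jensen's inequality,
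\begin{equation}\label{e.convex}
\bE\Phi(Z^\nu(t))\le\bE\Phi(Z(t))\qquad\text{for convex }\Phi.
\end{equation}
By It\^o's formula, there is a continuous martingale $M$ such that
\begin{equation}\label{e.ito}
\log Z^\nu=M-\tfrac12\la M\ra,\qquad d\la M\ra_t=\beta^2I^\nu(t)dt.
\end{equation}

For $\theta\in\R^d$, the sheared noise $\eta^\theta(t,y)=\eta(t,y+\theta t)$ is a white noise with the same filtration. Define
\[
u_\theta(t,x)=e^{\theta\cdot x-\frac12|\theta|^2t}u(t,x),
\]
and form $Z_\theta,q_\theta,I_\theta$ from $u_\theta$. By the Cameron--Martin formula, $u_\theta(t,x+\theta t)$ is the solution $u(t,x)$ driven by $\eta^\theta$. Hence the process $(Z_\theta,I_\theta)$ has the law of $(Z,I)$. It also follows that the law of $u(t,x)/G_t(x)$ does not depend on $x$. We set
\[
a_p(t)=\sup_{0<s\le t}\big\|u(s,0)/G_s(0)\big\|_p\le e^{\frac12(p-1)\beta^2R(0)t},
\]
and
\begin{equation}\label{e.Lambda}
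\Lambda_t(\theta)=\log\int e^{\theta\cdot x}q(t,x)dx=\log Z_\theta(t)-\log Z(t)+\tfrac12|\theta|^2t .
\end{equation}

Let $\tau_L=\inf\{t:Z(t)=L\}$. The next lemma is proved in Appendix~\ref{s.app}.

\begin{lemma}\label{l.mom}
Assume weak disorder. Then

(i) $p^*>1$, and $\bP(\tau_L<\infty)\ge L^{-p^*}$ for all $L>1$;

(ii) $\sup_{t,\nu}\bE Z^\nu(t)^{-k}<\infty$ for every $k>0$.
\end{lemma}

We record three consequences. H\"older's inequality and \eqref{e.Lambda} give
\begin{equation}\label{e.exp}
\int e^{\theta\cdot x}Q_1(t,x)dx\le Ce^{\frac12|\theta|^2t}.
\end{equation}
Taking expectations in \eqref{e.ito} gives
\begin{equation}\label{e.total}
\sup_\nu\bE\int_0^\infty I^\nu(t)dt<\infty .
\end{equation}
Finally, let $A=\int_a^bI(t)dt$. We write $A^k$ as an integral over ordered times, and apply \eqref{e.total} conditionally $k-1$ times. This yields
\begin{equation}\label{e.energy}
\bE A^k\le C_k\,\bE A,\qquad k=1,2,\dots,
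\end{equation}
with $C_k$ independent of $a,b$.

We use the hierarchy \cite[Theorem 1.1]{GH} in the following form. If $f\in C_b^{1,2}([0,T]\times\R^{nd})$ solves $\partial_tf+\frac12\Delta f=0$, then
\begin{equation}\label{e.hier}
\la f(T),Q_n(T)\ra-f(0,0)=\beta^2\int_0^T\la f(t)\mathcal K_n,Q_{n+2}(t)\ra dt .
\end{equation}
Here $f$ depends on the first $n$ variables, and
\[
\mathcal K_n=\sum_{1\le i<j\le n}R(x_i-x_j)-n\sum_{i=1}^nR(x_i-x_{n+1})+\frac{n(n+1)}2R(x_{n+1}-x_{n+2}).
\]

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

Weak disorder is assumed throughout this section. The last sentence of the theorem follows from $\int_0^\infty\bar I<\infty$, by dominated convergence and Fubini's theorem.

\subsection{A weighted overlap}

Let $\rho_t(x)=1+|x|/\sqrt{1+t}$ and
\[
J_k(t)=\int_{\R^{3d}}\big(\rho_t(x)^k+\rho_t(y)^k\big)R(y-z)Q_3(t,x,y,z)dxdydz.
\]
The following estimate replaces the pointwise Gaussian bound on $Q_3$ used in \cite{GH}. It says that, on average in time, the weights cost only a constant.

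\begin{proposition}\label{p.weight}
For every $k\geq0$ and $T\ge1$, we have $\int_0^T(1+t)J_k(t)dt\le CT\cE(T)$.
\end{proposition}

\begin{proof}
We may take $k\ge3$ to be an integer. Choose $N\geq0$ so that the times $t_j=4^{j-N}T$, $0\le j\le N$, satisfy $t_0\in[1,4)$. Put $t_{-1}=0$ and $\Delta_j=[t_{j-1},t_j]$, so that $1+t\asymp t_j$ on $\Delta_j$. Define
\[
\alpha_j=\int_{\Delta_j}\bar I(t)dt,\qquad \tilde\alpha_j=\sum_{i=0}^j8^{i-j}\alpha_i,\qquad O_j(\theta)=\sup_{t\in\Delta_j}\Big|\log\frac{Z_\theta(t)}{Z_\theta(t_{j-1})}\Big|.
\]
Shear invariance, \eqref{e.ito}, the Burkholder--Davis--Gundy (BDG) inequality and \eqref{e.energy} give
\begin{equation}\label{e.osc}
\bE O_j(\theta)^{2k}\le C\alpha_j\qquad\text{for all }\theta.
\end{equation}

Fix a unit vector $e$, and set
\[
\theta_j=e/\sqrt{t_j},\qquad \xi_j=\sum_{i=0}^j2^{i-j}\big(O_i(\theta_i)+O_i(0)\big).
\]
We claim that
\begin{equation}\label{e.claim}
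\Lambda_t(\theta_j)\le1+\xi_j\qquad\text{for }t\in\Delta_j .
\end{equation}
Indeed, \eqref{e.Lambda} gives
\[
\Lambda_t(\theta_j)\le\Lambda_{t_{j-1}}(\theta_j)+\tfrac12+O_j(\theta_j)+O_j(0).
\]
The first term on the right vanishes for $j=0$. For $j\geq1$ it is at most $\frac12\Lambda_{t_{j-1}}(\theta_{j-1})$, because $\Lambda_{t_{j-1}}$ is convex, vanishes at $0$, and $\theta_j=\theta_{j-1}/2$. So \eqref{e.claim} follows by induction.

By H\"older's inequality and \eqref{e.osc},
\begin{equation}\label{e.xi}
\bE\xi_j^{2k}\le C\sum_{i\le j}2^{k(i-j)}\alpha_i\le C\tilde\alpha_j .
\end{equation}

Next, $q=e^{\Lambda_t(\theta_j)-\theta_j\cdot x}q_{\theta_j}$. We treat the regions $\theta_j\cdot x\le1+\xi_j$ and $\theta_j\cdot x>1+\xi_j$ separately and use \eqref{e.claim}. For $t\in\Delta_j$, this gives
\[
(\theta_j\cdot x)_+^k\,q(t,x)\le C(1+\xi_j)^k\big(q(t,x)+q_{\theta_j}(t,x)\big).
\]
Since $R$ is positive definite, $2\la R\star q,q_{\theta_j}\ra\le I+I_{\theta_j}$. Therefore
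\begin{multline*}
\int_{\Delta_j}\int_{\R^{3d}}\big(1+(\theta_j\cdot x)_+^k+(\theta_j\cdot y)_+^k\big)R(y-z)q(t,x)q(t,y)q(t,z)\,dxdydzdt\\
\le C(1+\xi_j)^kA_j\le C\big(A_j+A_j^2+\xi_j^{2k}\big),
\end{multline*}
where $A_j=\int_{\Delta_j}(I+I_{\theta_j})dt$. By \eqref{e.energy} and \eqref{e.xi}, the expectation of the right side is at most $C\tilde\alpha_j$.

We sum over the $2d$ signed coordinate vectors $e$ to get $\int_{\Delta_j}J_k\le C\tilde\alpha_j$. Hence
\[
\int_0^T(1+t)J_kdt\le C\sum_{j\le N}t_j\tilde\alpha_j\le C\sum_{i\le N}t_i\alpha_i\le C\int_0^T(1+t)\bar Idt .
\]
The last integral is at most $CT\cE(T)$, because $\bar I\le R(0)$ and $\cE(1)>0$.
\end{proof}

\subsection{Upper bound}

Let $h\in C_c^\infty(\R^{nd})$ satisfy $|h(\x)|\le(1+|\x|/\sqrt T)^k$. We estimate $\la h,Q_n(T)-G_T^{\otimes n}\ra$. Both densities are even in $\x$, so we may assume that $h$ is even. Put $f(t)=G_{T-t}^{\otimes n}\star h$. Then $\nabla f(t,0)=0$.

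For $t\le T/2$, differentiating the heat kernel gives $|\nabla^2f(t,\x)|\le CT^{-1}(1+|\x|/\sqrt T)^k$. For $t>T/2$, we only use $|f(t,\x)|\le C(1+|\x|/\sqrt T)^k$. In both cases,
\begin{equation}\label{e.f}
|f(t,\x)-f(t,0)|\le C\,\frac{1+t}T\sum_{i=1}^n\rho_t(x_i)^{k+2}.
\end{equation}

Constants cancel in the hierarchy:
\[
\la\mathcal K_n,Q_{n+2}(t)\ra=\Big(\frac{n(n-1)}2-n^2+\frac{n(n+1)}2\Big)\bar I(t)=0.
\]
We may thus replace $f(t)$ by $f(t)-f(t,0)$ on the right side of \eqref{e.hier}. By the symmetry of $Q_{n+2}$, each $\la\rho_t(x_i)^{k+2}R(x_a-x_b),Q_{n+2}(t)\ra$ with $a\ne b$ is at most $J_{k+2}(t)$. So \eqref{e.f} and Proposition~\ref{p.weight} give
\[
\big|\la h,Q_n(T)-G_T^{\otimes n}\ra\big|\le\frac CT\int_0^T(1+t)J_{k+2}(t)dt\le C\cE(T).
\]
Taking the supremum over $h$ and rescaling, we obtain
\begin{equation}\label{e.upper}
\int(1+|\x|)^k\big|\hat Q_n(T,\x)-G_1^{\otimes n}(\x)\big|d\x\le C\cE(T).
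\end{equation}
The cases $k=1$ and $k=2$ give the other two upper bounds.

\subsection{Lower bound}

Let $m_T=\int xq(T,x)dx$ be the quenched mean. By \eqref{e.Lambda} and shear invariance, $\bE\Lambda_T(\theta)=|\theta|^2T/2$. The Hessian of $\Lambda_T$ at $0$ is the covariance matrix of $q(T)$. For $|\theta|\le1$, the Hessian is bounded by $C\int e^{4|x|}q(T,x)dx$, which is integrable by \eqref{e.exp}. Differentiating twice under the expectation gives
\begin{equation}\label{e.msd}
\int|x|^2Q_1(T,x)dx-dT=\bE|m_T|^2 .
\end{equation}

\begin{proposition}\label{p.mean}
For $T\ge1$, we have $\bE|m_T|^2\ge cT\cE(T)$.
\end{proposition}

\begin{proof}
The Clark--Ocone formula \cite[Section 1.3]{Nu} represents $\log Z(T)$ through the conditional expectation of its Malliavin derivative:
\[
\log Z(T)=\bE\log Z(T)+\int_0^T\!\!\int\Gamma(t,y)\eta(t,y)dydt,
\]
where
\[
\Gamma(t,y)=\beta\int\phi(x-y)q(t,x)g(t,x)dx,\qquad g(t,x)=\bE\Big[\frac{Z^{t,x}(T)}{\la q(t),Z^{t,\cdot}(T)\ra}\,\Big|\,\cF_t\Big].
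\]
H\"older's inequality and Lemma~\ref{l.mom} give $g\le C$. Jensen's inequality gives $\log g\ge\bE\log Z(T-t)\ge-C$. Thus $\gamma(t,y)=\|\Gamma(t,y)\|_2$ is comparable to $\|\check\phi\star q(t)(y)\|_2$. Since $\phi$ has compact support,
\begin{equation}\label{e.gamma}
\|\gamma(t)\|^2\ge c\bar I(t),\qquad \big\||y|\gamma(t)\big\|^2\le C(1+t)J_2(t).
\end{equation}

We now apply the same representation to the noise $\eta^\theta$. It shows that $\log Z_\theta(T)$ has the same mean as $\log Z(T)$, and that its integrand against $\eta(t,y)$ has $L^2(\bP)$ norm $\gamma(t,y-\theta t)$. By It\^o's isometry and the triangle inequality in $L^2(\bP)$,
\[
\bE\big|\log Z_\theta(T)-\log Z(T)\big|^2\ge\int_0^T\big\|\gamma(t,\cdot-\theta t)-\gamma(t,\cdot)\big\|^2dt .
\]
Take $\theta=re$ with $e$ a coordinate vector, divide by $r^2$, and let $r\downarrow0$. The left side tends to $\bE(e\cdot m_T)^2$. Indeed, by convexity $\Lambda_T(re)/r$ lies between $-\Lambda_T(-e)$ and $\Lambda_T(e)$, and these are in $L^2(\bP)$ by \eqref{e.exp}. On the right side we use Plancherel's theorem and Fatou's lemma. Summing over $e$, we find
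\[
\bE|m_T|^2\ge\int_0^Tt^2\|\nabla\gamma(t)\|^2dt .
\]

Heisenberg's inequality states that $\frac d2\|\gamma\|^2\le\|\nabla\gamma\|\,\||y|\gamma\|$. Together with \eqref{e.gamma}, the Cauchy--Schwarz inequality and Proposition~\ref{p.weight}, it gives
\[
cT\cE(T)\le\int_0^Tt\|\nabla\gamma(t)\|\,\big\||y|\gamma(t)\big\|dt\le\big(\bE|m_T|^2\big)^{1/2}\big(CT\cE(T)\big)^{1/2}.\qedhere
\]
\end{proof}

By \eqref{e.msd}, this is the lower bound for the mean square displacement. To deduce the others, let $h_L(x)=\min\{|x|^2,L^2\}$. Since $0\le|x|^2-h_L(x)\le|x|^3/L$, the bound \eqref{e.upper} with $k=3$ gives
\[
\la h_L,\hat Q_1(T)-G_1\ra\ge(c-C/L)\cE(T).
\]
Fix $L=2C/c$. The function $h_L$ is bounded and Lipschitz, and $\hat Q_1$ is a marginal of $\hat Q_n$. This proves the remaining lower bounds and completes the proof of Theorem~\ref{t.main}.

\begin{proof}[Proof of Corollary~\ref{c.quenched}]
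Let $\tilde h=h-\la h,G_1\ra$. The left side equals $\la\tilde h\otimes\tilde h,\hat Q_2(T)-G_1^{\otimes2}\ra$, so \eqref{e.upper} applies. The last statement is Proposition~\ref{p.mean}.
\end{proof}

\section{Decay of the overlap: proof of Theorem~\ref{t.rate}}\label{s.rate}

\subsection{Statement of the moment estimates}

Let $\psi(v)=v^2$ for $|v|\le1$ and $\psi(v)=2|v|-1$ otherwise. This function is convex and $2$-Lipschitz. For $a\geq0$ and $p\in[1,2]$, it satisfies
\begin{gather*}
\min\{a,a^2\}\psi(v)\le\psi(av)\le\max\{a,a^2\}\psi(v),\\
\psi(v)\le\min\{v^2,2|v|^p\},\qquad \psi(v+v')\le2\psi(v)+2\psi(v').
\end{gather*}
Put $\Psi(\lambda)=\bE\psi(\lambda Z(\infty))$. The next two lemmas are proved in Appendix~\ref{s.app}.

\begin{lemma}\label{l.tail}
Assume weak disorder.

(i) For all $\lambda,t>0$, we have $\bE\psi(\lambda Z(t))\le C\bE\psi(\lambda Z^{G_1}(t))$.

(ii) For $\lambda\le\frac12$, we have $\Psi(\lambda)\asymp\lambda^{\min\{p^*,2\}}(\log\frac1\lambda)^\iota$.

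(iii) If $p^*<p<2$, then $\bE\psi\big(\lambda Z(C\log\frac1\lambda)\big)\ge c\lambda^p$ for $\lambda\le\frac12$.
\end{lemma}

In particular, for $t\ge2$,
\begin{equation}\label{e.omega}
\omega(t):=t^{d/2}\Psi(t^{-d/2})\asymp t^{-\kappa}(\log t)^\iota .
\end{equation}

For $t\ge2K$, let $u_K(t,x)$ be the result of averaging $u(t,x)$ over the noise in the slab $[K,t-K]$:
\[
u_K(t,x)=\iint u(K,y)G_{t-2K}(y'-y)U(t-K,y';t,x)dydy'.
\]

\begin{lemma}\label{l.slab}
Let $1+\frac2d<p\le2$.

(i) For every $\beta$, every $K\ge2$ and every $t\ge2K$,
\begin{align*}
\|u(t,x)-u_K(t,x)\|_p&\le C_1K^{(1-\kappa_p)/p}a_p(K)a_p(t)G_t(x),\\
\|Z(t)-Z(K)\|_p&\le C_1K^{(1-\kappa_p)/p}a_p(t).
\end{align*}
The constant $C_1$ is locally bounded in $\beta$.

(ii) If $p<p^*$, then $\sup_ta_p(t)<\infty$ and $\beta<\beta_c$.
\end{lemma}

\subsection{Lower bound on the overlap}

Define
\[
\Theta^\nu(s)=\int\psi\big(G_1\star u^\nu(s)(x)\big)dx,\qquad H(\ell)=1+\int_0^\ell\bE\Theta^{\delta}(s)ds,
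\]
where $\delta$ is the Dirac mass at the origin. Since $\Theta^\delta\le2Z$, we always have $H(\ell)\le1+2\ell$. If $\kappa>1$, then $H$ is bounded. Indeed, for $p\in(1+\frac2d,\min\{p^*,2\})$, Lemma~\ref{l.slab}(ii) gives $\bE\Theta^\delta(s)\le C(1+s)^{-\kappa_p}$.

\begin{proposition}\label{p.lower}
Assume weak disorder. For $1\le\ell\le\sqrt t$,
\[
\int_t^{t+\ell}\bar I(s)ds\ge\frac{c\ell}{H(\ell)}\Big(t^{d/2}\,\bE\psi\big(t^{-d/2}Z(\ell/2)\big)-Ce^{-c\sqrt t}\Big).
\]
\end{proposition}

\begin{proof}
We first show that, for every probability measure $\nu$,
\begin{equation}\label{e.cluster}
\bE\int_0^\ell\Theta^\nu(s)ds\le CH(\ell)\,\bE\int_0^\ell I^\nu(s)ds .
\end{equation}
Let $\tau$ be the first time that $Z^\nu=2$. Since $G_1\le CG_2\star\check\phi$, for $s\le\tau$ we have
\[
\Theta^\nu(s)\le\|G_1\star u^\nu(s)\|^2\le C\|\check\phi\star u^\nu(s)\|^2\le4CI^\nu(s).
\]
Convexity and translation invariance give $\bE\Theta^{\nu'}(s)\le\bE\Theta^\delta(s)$ for every probability measure $\nu'$. By the strong Markov property, the times after $\tau$ therefore contribute at most $4H(\ell)\bP(\tau\le\ell)$. Finally,
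\[
\bP(\tau\le\ell)\le\bE\big(Z^\nu(\tau\wedge\ell)-1\big)^2\le4\beta^2\,\bE\int_0^\ell I^\nu(s)ds .
\]
This proves \eqref{e.cluster}.

We apply \eqref{e.cluster} with $\nu=q(t)$ and the noise after time $t$. It remains to bound $\bE\Theta^{q(t)}(s)$ from below for $s\in[\ell/2,\ell]$. Let $\tilde u$ be a copy of $u^{G_1}(s,\cdot)$ independent of $q(t)$. By time reversal and translation invariance,
\[
\bE\Theta^{q(t)}(s)=\int\bE\psi\big(\la q(t,\cdot+x),\tilde u\ra\big)dx .
\]
By \eqref{e.exp}, there is an $L$ such that $Q_1(t)$ gives mass at least $\frac12$ to $\{|x|\le L\sqrt t\}$. Let $B=\{|x|\le(L+1)\sqrt t\}$. Then $\int_BQ_1(t,y+x)dx\ge\frac12$ whenever $|y|\le\sqrt t$. Jensen's inequality, applied to $q(t)$ and to $x\in B$, gives
\[
\bE\Theta^{q(t)}(s)\ge|B|\,\bE\psi\Big(\frac1{2|B|}\int_{|y|\le\sqrt t}\tilde u(y)dy\Big).
\]
Since $\psi$ is Lipschitz, extending the inner integral to $\R^d$ changes the right side by at most $\int_{|y|>\sqrt t}G_{s+1}\le Ce^{-c\sqrt t}$. Now use $|B|\asymp t^{d/2}$ and Lemma~\ref{l.tail}(i), together with the fact that $\bE\psi(\lambda Z(s))$ increases with $s$.
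\end{proof}

\subsection{Upper bound on the overlap}

\begin{proposition}\label{p.upper}
If $\kappa>1$, then $\bar I(t)\le C\omega(t)$ for $t\ge6$.
\end{proposition}

\begin{proof}
Let $K=t/3$. Since $\check\phi\star q\le\max\phi$, Jensen's inequality gives $I(t)\le C\int\psi(q(t,x))dx$. Hence
\begin{equation}\label{e.split}
\bar I(t)\le C\int\bE\psi\Big(\frac{u_K(t,x)}{Z(t)}\Big)dx+C\int\bE\psi\Big(\frac{u(t,x)-u_K(t,x)}{Z(t)}\Big)dx .
\end{equation}

For the second term, take $1+\frac2d<r<p<\min\{p^*,2\}$. We use $\psi(v)\le2|v|^r$, H\"older's inequality, and Lemmas~\ref{l.mom}(ii) and \ref{l.slab}. The term is then at most
\[
C\int\|u(t,x)-u_K(t,x)\|_p^rdx\le Ct^{-\kappa_r-(\kappa_p-1)r/p}.
\]
As $r,p\uparrow\min\{p^*,2\}$, the exponent tends to $-\kappa-(\kappa-1)<-\kappa$. So this term is $O(\omega(t))$ for suitable $r,p$.

For the first term, fix $x$ and choose $\theta$ with $|\theta|=t^{-1/2}$ and $\theta\cdot x=|x|/\sqrt t$. The inequality $G_K(y'-y)\le Ct^{-d/2}e^{-\theta\cdot(y'-y)}$ gives
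\[
\frac{u_K(t,x)}{Z(t)}\le\lambda_x\frac{S\tilde Z}Y,\qquad\lambda_x=Ct^{-d/2}e^{-|x|/\sqrt t},
\]
where
\[
S=e^{\Lambda_K(\theta)},\qquad Y=\frac{Z(t)}{Z(K)},\qquad \tilde Z=e^{-\frac12|\theta|^2K}\int e^{\theta\cdot(x-y')}U(2K,y';t,x)dy'.
\]
The variable $S$ is $\cF_K$-measurable, and $\bE S^2\le C$ by Jensen's inequality and \eqref{e.exp}. The variable $\tilde Z$ is independent of $\cF_K$. It has the law of $Z(K)$, by time reversal and shear invariance.

Because $\phi\ge0$, both $Y$ and $\tilde Z$ have nonnegative Malliavin derivatives with respect to the noise after time $K$. The Clark--Ocone formula then shows that $Y^{-2}$ and $\psi(\lambda_x\tilde Z)$ have nonpositive covariance given $\cF_K$; this is a form of Pitt's inequality \cite{Pi}. Also $\bE[Y^{-2}|\cF_K]\le C$ by Lemma~\ref{l.mom}(ii). Therefore
\[
\bE\psi\Big(\lambda_x\frac{S\tilde Z}Y\Big)\le\bE\big[(1+S^2)(1+Y^{-2})\psi(\lambda_x\tilde Z)\big]\le C\Psi(\lambda_x)\le Ce^{-|x|/\sqrt t}\Psi(t^{-d/2}).
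\]
Integrating in $x$ bounds the first term in \eqref{e.split} by $C\omega(t)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{t.rate} and Corollary~\ref{c.L2}}

\emph{Step 1: weak disorder implies $\kappa\ge1$.} We may assume $p^*<2$. Fix $p\in(p^*,2)$. For large $T$, we apply Proposition~\ref{p.lower} with $\ell=C\log T$ on at least $cT/\log T$ disjoint subintervals of $[T/2,T]$. Lemma~\ref{l.tail}(iii) and $H(\ell)\le3\ell$ give
\begin{equation}\label{e.rough}
2\cE(T)\ge\int_{T/2}^T\bar I(t)dt\ge\frac{cT^{1-\kappa_p}}{\log T}.
\end{equation}
By \eqref{e.total}, this forces $\kappa_p\ge1$. Letting $p\downarrow p^*$ gives $\kappa\ge1$, that is, $p^*\ge1+\frac2d$.

\emph{Step 2: the critical point.} If weak disorder holds at $\beta_c$, Lemma~\ref{l.slab}(ii) excludes $\kappa>1$ there. So $\kappa=1$, and \eqref{e.rough} gives $\cE(T)\ge T^{-o(1)}$. Since $\cE$ is bounded, part (ii) follows.

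\emph{Step 3: the bound on $\kappa$.} Suppose that $\beta<\beta'$ and that weak disorder holds at $\beta'$. The partition function at $\beta$ is the image of the one at $\beta'$ under the Ornstein--Uhlenbeck operator with correlation $\beta/\beta'$. By Nelson's theorem \cite{Ne}, this operator is a contraction from $L^p$ to $L^r$ when $r-1=(\beta'/\beta)^2(p-1)$. Step 1 gives
\[
p^*(\beta)-1\ge(\beta'/\beta)^2\big(p^*(\beta')-1\big)\ge\tfrac2d(\beta'/\beta)^2 .
\]
Taking the supremum over $\beta'$ proves the first claim in (i). In particular, weak disorder holds for all $\beta<\beta_c$.

\emph{Step 4: the rates.} Let $\kappa>1$ and $p\in(1+\frac2d,\min\{p^*,2\})$. By Lemma~\ref{l.slab}, for $s\geq2$,
\[
\bE\psi(\lambda Z(s))\ge\tfrac12\Psi(\lambda)-2\lambda^p\|Z(\infty)-Z(s)\|_p^p\ge\tfrac12\Psi(\lambda)-C\lambda^ps^{1-\kappa_p}.
\]
Take $\lambda=t^{-d/2}$ and $s=\sqrt t/2$. After multiplication by $t^{d/2}$, the last term is $O(t^{-\kappa_p-(\kappa_p-1)/2})$. This is $o(\omega(t))$ if $p$ is close to $\min\{p^*,2\}$.

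Since $H$ is bounded, Proposition~\ref{p.lower} with $\ell=\sqrt t$ gives $\int_t^{t+\sqrt t}\bar I\ge c\sqrt t\,\omega(t)$ for large $t$. We sum over consecutive intervals of this form, and use Proposition~\ref{p.upper} for the reverse inequality. With \eqref{e.omega} and $\cE(1)>0$, we obtain
\[
T\cE(T)\asymp1+\int_2^Tt^{1-\kappa}(\log t)^\iota dt,\qquad T\ge2 .
\]
This is \eqref{e.rate}, and Theorem~\ref{t.rate} is proved.

For Corollary~\ref{c.L2}, boundedness in $L^2$ gives $p^*\ge2$ and $\Psi(\lambda)\le C\lambda^2$. Lemma~\ref{l.tail}(ii) then excludes $p^*=2$. So $\kappa=d/2$ and $\iota=0$, and Step 4 gives the stated rates. \qed

\appendix

\section{Proofs of Lemmas~\ref{l.mom}, \ref{l.tail} and \ref{l.slab}}\label{s.app}

\begin{proof}[Proof of Lemma~\ref{l.mom}]
(i) For $p\ge1$, the strong Markov property and \eqref{e.convex} give
\[
\bE Z(t)^p\le L^p+L^p\,\bP(\tau_L<\infty)\,\bE Z(t)^p .
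\]
Thus $L^p\bP(\tau_L<\infty)<1$ implies $p\le p^*$. This gives the stated lower bound. By uniform integrability,
\[
L\,\bP(\tau_L<\infty)=\bE[Z(\infty);\tau_L<\infty]\to0\qquad\text{as }L\to\infty,
\]
and so $p^*>1$.

(ii) By \eqref{e.convex}, it suffices to treat $Z(t)$. We follow the argument of Paouris and Valettas \cite{PV}. Expand $\eta$ in an orthonormal basis, and let $Z_N$ be the conditional expectation of $Z(t)$ given the first $N$ coordinates. It is an average of exponentials of affine functions, so $\log Z_N$ is a convex function of a standard Gaussian vector. Let $\mathcal N$ be the standard normal distribution function. Ehrhard's inequality \cite{Eh} implies that
\[
F(r)=\mathcal N^{-1}\big(\bP(\log Z_N\le r)\big)
\]
is concave.

We have $\bE Z_N=1$, and $\|Z_N\|_p\le C$ for some $p>1$. By H\"older's and Markov's inequalities, there are $c,L$, independent of $N$ and $t$, with
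\[
\bP(Z_N\le\tfrac12)\le1-c,\qquad\bP(Z_N\le L)\ge1-c/2.
\]
Concavity now gives $F(r)\le C-c'|r|$ for $r\le-\log2$. So $\log Z_N$ has a uniformly Gaussian lower tail. We conclude by letting $N\to\infty$ and using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.tail}]
Let $\Phi(v)$ denote either $\psi(\lambda v)$ or $v^p$ with $p\in[1,2]$. In both cases $\Phi(av)\le(1+a^2)\Phi(v)$. The constants in Steps 1 and 2 do not depend on $\Phi$.

\emph{Step 1: proof of (i).} Let $\Xi(y)=u(1,y)/G_1(y)$ and $S=\la G_1,Z^{1,\cdot}(t+1)\ra$. Then $S$ has the law of $Z^{G_1}(t)$. Jensen's inequality for the probability density $\pi=G_1Z^{1,\cdot}(t+1)/S$ gives
\[
\Phi(Z(t+1))=\Phi\big(S\la\pi,\Xi\ra\big)\le\Phi(S)\la\pi,1+\Xi^2\ra .
\]
Since $\Xi$ is independent of $(S,\pi)$, we obtain
\begin{equation}\label{e.G1}
\bE\Phi(Z(t))\le\bE\Phi(Z(t+1))\le\big(1+a_2(1)^2\big)\bE\Phi(Z^{G_1}(t)).
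\end{equation}

\emph{Step 2: restarting from a peak.} Let $\sigma_K$ be the first time that $\max_xG_1\star u(t)(x)\ge K$, and let $x_0$ be a maximizer at that time. From $G_2(x-y)\ge cG_1(x-x_0)G_1(x_0-y)$ we get
\[
G_2\star u(\sigma_K)\ge cKG_1(\cdot-x_0).
\]
On $\{\sigma_K\le r\}$, we average out the noise in $[\sigma_K,\sigma_K+2]$ by Jensen's inequality. Optional sampling and \eqref{e.G1} then give a constant $c_0>0$ such that
\begin{equation}\label{e.super}
\bE\Phi(Z(r+2+t))\ge\bP(\sigma_K\le r)\,\bE\Phi(c_0KZ(t)).
\end{equation}
Here a constant factor has been moved inside $\Phi$, using $a\Phi(v)\ge\Phi(av)$ for $a\le1$.

If $p^*\le2$, take $\Phi(v)=v^p$ with $p<p^*$. Letting $t,r\to\infty$ and then $p\uparrow p^*$, we get
\begin{equation}\label{e.peak}
\bP(\sigma_K<\infty)\le(c_0K)^{-p^*}.
\end{equation}

\emph{Step 3: large values require peaks.} We claim that there is an $\eps>0$ such that
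\begin{equation}\label{e.diffuse}
\max G_1\star\nu\le\eps\quad\Longrightarrow\quad\bP\Big(\sup_tZ^\nu(t)\ge2\Big)\le\tfrac18 .
\end{equation}
By Doob's inequality, the probability is at most
\[
\bE|Z^\nu(\infty)-1|\le\bE|Z(\infty)-Z(r)|+\|Z^\nu(r)-1\|_2 .
\]
The first term is small for large $r$. For fixed $r$, the square of the second is $\iint C_r(y-y')\nu(dy)\nu(dy')$, where
\[
C_r(y)=\E\, e^{\beta^2\int_0^rR(y+\sqrt2w_s)ds}-1
\]
is bounded and vanishes at infinity. Every ball of radius $L$ has $\nu$-mass at most $C_L\eps$. So the second term tends to $0$ with $\eps$, uniformly in $\nu$, which proves \eqref{e.diffuse}.

Let $b_j=\bP(\tau_{2^j}<\infty)$. Applying \eqref{e.diffuse} at time $\tau_{2^j}$ gives
\[
b_{j+1}\le\tfrac18b_j+\bP(\sigma_{\eps2^j}<\infty).
\]
Consequently, for $p\le2$,
\begin{equation}\label{e.transfer}
\sup_{K\geq1}K^p\,\bP(\sigma_K<\infty)<\infty\quad\Longrightarrow\quad\sup_{L>1}L^p\,\bP(\tau_L<\infty)<\infty .
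\end{equation}

\emph{Step 4: proof of (ii).} The case $p^*>2$ is immediate, so let $p^*\le2$. By \eqref{e.peak}, \eqref{e.transfer} and Lemma~\ref{l.mom}(i), we have $\bP(\tau_L<\infty)\asymp L^{-p^*}$. The strong Markov property and Lemma~\ref{l.mom}(ii) give $\bP(Z(\infty)>cL)\ge\frac12\bP(\tau_L<\infty)$. Hence $\bP(Z(\infty)>L)\asymp L^{-p^*}$ for $L\ge1$. It remains to insert this in
\[
\Psi(\lambda)=2\int_0^\infty\min\{v,1\}\,\bP(Z(\infty)>v/\lambda)dv .
\]

\emph{Step 5: proof of (iii).} For $p\in(p^*,2)$, the conclusion of \eqref{e.transfer} contradicts Lemma~\ref{l.mom}(i), so its hypothesis fails. We can therefore fix $K\ge2/c_0$ and $r<\infty$ with $\bP(\sigma_K\le r)\ge(c_0K)^{-p}$. Iterating \eqref{e.super} gives
\[
\bE\psi\big(\lambda Z(j(r+2))\big)\ge(c_0K)^{-pj}\,\psi\big(\lambda(c_0K)^j\big).
\]
Take the least $j$ such that $\lambda(c_0K)^j\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.slab}]
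(i) Shearing preserves time slabs, so it suffices to take $x=0$. For $s\in[K,t-K]$, let
\[
V(s)=G_{t-K-s}\star U(t-K,\cdot\,;t,0).
\]
This function solves the backward heat equation and depends only on the noise after time $t-K$. Given that noise, $\la u(s),V(s)\ra$ is a martingale going from $u_K(t,0)$ to $u(t,0)$. Since $\int R=1$, its quadratic variation is at most $\beta^2\int\|u(s)V(s)\|^2ds$.

Cover $[K,t-K]\times\R^d$ by the boxes
\[
\square_{r,z}=\big([r,r+1]\cap[K,t-K]\big)\times\big(z+[0,1]^d\big),\qquad r=K,K+1,\dots,\quad z\in\Z^d .
\]
The BDG inequality and the subadditivity of $v\mapsto v^{p/2}$ give
\begin{equation}\label{e.boxes}
\|u(t,0)-u_K(t,0)\|_p^p\le C\sum_{r,z}\bE\Big(\int_{\square_{r,z}}u^2V^2\Big)^{p/2}.
\end{equation}

We use the elementary bound
\begin{equation}\label{e.harnack}
G_\tau(y-\cdot)\le CG_{\tau'}(z-\cdot)\qquad\text{if }\tau\ge1,\quad\tau'-\tau\in[1,2],\quad|y-z|\le\sqrt d .
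\end{equation}
It follows from $|z-v|^2/\tau'\le|y-v|^2/\tau+|y-z|^2/(\tau'-\tau)$.

Let $\mathcal G$ be generated by the noise in $[0,r-1]\cup[t-K+1,t]$. For $(s,y)\in\square_{r,z}$, the variables $u(s,y)$ and $V(s,y)$ are independent given $\mathcal G$. Minkowski's inequality, $a_2(2)<\infty$ and \eqref{e.harnack} give
\begin{align*}
\bE[u(s,y)^2|\mathcal G]^{1/2}&\le C\,G_3\star u(r-1)(z),\\
\bE[V(s,y)^2|\mathcal G]^{1/2}&\le C\,G_{t-K+2-r}\star U(t-K+1,\cdot\,;t,0)(z).
\end{align*}
The right sides are independent. Their $L^p$ norms are at most $Ca_p(t)G_{r+2}(z)$ and $Ca_p(K)G_{t+1-r}(z)$. By the conditional Jensen inequality, the $(r,z)$ term of \eqref{e.boxes} is at most
\[
C\big(a_p(t)a_p(K)G_{r+2}(z)G_{t+1-r}(z)\big)^p=C\big(a_p(t)a_p(K)G_{t+3}(0)\big)^pG_{v_r}(z)^p,
\]
where
\[
v_r=\frac{(r+2)(t+1-r)}{t+3}\ge\tfrac12\min\{r+2,\,t+1-r\}.
\]
Since $\kappa_p>1$, we have $\sum_{r,z}G_{v_r}(z)^p\le C\sum_rv_r^{-\kappa_p}\le CK^{1-\kappa_p}$. Also $G_{t+3}(0)\le G_t(0)$. This proves the first inequality. The second follows from the same argument on $[K,t]$ with $V\equiv1$.

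(ii) Since $p^*>1$, weak disorder holds. We first show that $a_p(t)=t^{o(1)}$. Fix $\eps\in(0,\frac12)$ and let $s=(1-\eps)t$. Minkowski's inequality, conditional on $\cF_s$, gives
\[
\frac{\|u(t,0)\|_p}{G_t(0)}\le a_p(\eps t)\,\Big\|Z(s)\frac{\la q(s),G_{\eps t}\ra}{G_t(0)}\Big\|_p .
\]
The ratio on the right is bounded by $\eps^{-d/2}$. It tends to $1$ in probability by Corollary~\ref{c.quenched}. As $p<p^*$, the last norm tends to $b=\|Z(\infty)\|_p$. Hence $a_p(t)\le\max\{C_\eps,2b\,a_p(\eps t)\}$ for all $t$. Iteration gives
\[
a_p(t)\le C_\eps't^{\log(2b)/\log(1/\eps)}\qquad\text{for }t\geq1,
\]
and $\eps$ is arbitrary.

Choose $C_1$ to be valid for all inverse temperatures up to $\beta+1$. By the above, we can fix $K\geq2$ with
\begin{equation}\label{e.criterion}
C_1K^{(1-\kappa_p)/p}a_p(K)<\tfrac12 .
\end{equation}
Minkowski's inequality gives $\|u_K(t,0)\|_p\le a_p(K)^2G_t(0)$. With part (i), this yields
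\[
a_p(t)\le\max\big\{a_p(2K),\,a_p(K)^2+\tfrac12a_p(t)\big\}.
\]
Since $a_p(t)$ is finite, it is bounded uniformly in $t$.

Finally, $a_p(K)$ is continuous in $\beta$ by the Feynman--Kac formula. So \eqref{e.criterion} persists at some $\beta'>\beta$, and the last step shows that $a_p$ is bounded at $\beta'$. Since $\|Z(t)\|_p\le a_p(t)$, weak disorder holds at $\beta'$. Hence $\beta<\beta_c$.
\end{proof}

\end{document}
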